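\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{THM}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\bb}{\mathbb}
\newcommand{\Lim}{\operatorname{lim}}
\newcommand{\PH}{\mathrm{PH}}

\title[Simultaneous vanishing: a short proof]{A short proof of the simultaneous vanishing of higher derived limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The derived limits of Marde\v{s}i\'{c} and Prasolov's inverse system $\mathbf{A}$ are obstructions to the additivity of strong homology. In 2019, Bergfalk and Lambie-Hanson proved that a finite-support iteration of Hechler forcings of weakly compact length forces $\Lim^n\mathbf{A}=0$ for all $n>0$. Their argument rests on a multidimensional $\Delta$-system lemma and on a delicate cancellation of terms.

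We give a short proof of this theorem which needs neither. Forcing and weak compactness are used only to establish one property of colorings of pairs, a property in which $n$ does not appear. The vanishing of all the higher limits then follows by an induction whose only other ingredient is the formula for the boundary of a cone.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Derived limits measure the difficulty of assembling local solutions of a problem into a global one. The $n^{\text{th}}$ of them concerns data indexed by $(n+1)$-tuples, and set-theoretic proofs of its vanishing have accordingly drawn on Ramsey theory in dimension $n+1$. In this paper we show that, in the first model in which the higher limits of the system $\mathbf{A}$ were all seen to vanish, a single two-dimensional principle accounts for every $n$.

The system $\mathbf{A}$, whose definition is recalled in Section \ref{hom_background}, dates to 1988. Marde\v{s}i\'{c} and Prasolov \cite{mp} proved that strong homology can be additive on the closed subsets of Euclidean space only if $\Lim^n\mathbf{A}=0$ for all $n>0$, and that $\Lim^1\mathbf{A}\neq 0$ under the continuum hypothesis. The Proper Forcing Axiom makes $\Lim^1\mathbf{A}$ vanish, by Dow, Simon, and Vaughan \cite{dsv}, but makes $\Lim^2\mathbf{A}$ nonzero, by Bergfalk \cite{b}. Whether these limits can all vanish together was settled by Bergfalk and Lambie-Hanson \cite{blh}, in the theorem which we reprove here.

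\begin{THM}[Bergfalk and Lambie-Hanson]
If $\kappa$ is weakly compact and $\bb{P}$ is the finite-support iteration of Hechler forcings of length $\kappa$, then
\[
V^{\bb{P}}\vDash\textnormal{``}\Lim^n\mathbf{A}=0\text{ for all }n>0.\textnormal{''}
\]
\end{THM}

The original proof decides a cocycle on each $(n+1)$-tuple of Hechler reals, refines the deciding conditions to a multidimensional $\Delta$-system, and verifies a recursively defined trivialization by tracking two kinds of cancellation. Bannister, Bergfalk, and Moore \cite{bbm} extended it to a larger class of systems. Together with Todorcevic \cite{bbmt}, they then divided it into a forcing argument for a sequence of partition hypotheses $\PH_n$, one for each dimension, and a $\mathsf{ZFC}$ deduction from those hypotheses. The same conclusions hold, without large cardinals, after adding sufficiently many Cohen reals \cite{bhl, ban}; these arguments also use multidimensional $\Delta$-systems.

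In the proof below, no family of conditions is homogenized. Weak compactness lets us prolong $\bb{P}$ beyond $\kappa$. In $V^{\bb{P}}$ the continuum is $\kappa$, so there any $\kappa$ conditions of the longer iteration fall into countably many classes, in each of which the stems agree. This gives a principle $(\star)$ which trades a countable coloring of $(n+1)$-tuples for a countable coloring of $n$-tuples. Since every $n$-tuple receives a color, the trade can simply be repeated. Each repetition provides one more degree of a chain homotopy, and this homotopy trivializes the given cocycle. Besides $\Delta$-systems and the cancellation argument, we thereby dispense with the partition relations $\kappa\to(\kappa)^n_\omega$, with the passage to families coherent modulo finite sets, and with the extension of trivializations from a cofinal set. We assume only textbook facts about forcing, weak compactness, and $\mathrm{Ext}$.

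\begin{remark}\label{credit}
Several of the ingredients are not new. The separation of a coloring principle from the algebra follows \cite{bbmt}, where the orders $\leq_k$ are also used much as they are here. The closest precedent for our forcing argument is the work of Todorcevic and Zhang \cite{tz}. They derive the hypotheses $\PH_n(\kappa)$ from higher-dimensional chain conditions on the quotient of an ideal, and apply this to quotients $j(\bb{P})/G$ arising from a measurable cardinal. We use, in effect, only the ordinary $\sigma$-centeredness of such a quotient. We obtain it by the standard Hewitt--Marczewski--Pondiczery argument for iterations whose length has cardinality at most the continuum.

The recursion in Lemma \ref{homotopy_lemma} is the classical construction of a chain homotopy by coning, familiar from barycentric subdivision \cite[proof of Proposition 2.21]{hatcher}. It also underlies the expressions $\mathcal{A}_n$ and $\mathcal{C}_n$ of \cite[\S 6]{blh}, which are recast in free abelian groups in \cite[\S 4]{lhm}. Our contribution is to isolate $(\star)$, to prove it directly, and to observe that it drives this recursion in all dimensions.
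\end{remark}

Section \ref{main} states $(\star)$ and describes a complex which computes $\Lim^n\mathbf{A}$. Section \ref{homotopy_section} shows in $\mathsf{ZFC}$ that $(\star)$ makes these limits vanish. Section \ref{hechler_section}, which involves no algebra, shows that $(\star)$ holds in $V^{\bb{P}}$ and so completes the proof. We end with some comments on the scope of the method.

As for notation, we write $\Omega$ for ${^\omega}\omega$ and identify each natural number with the set of its predecessors. If $\vec{f}=\langle f_0,\dots,f_{m-1}\rangle$, then $\vec{f}^{\,i}$ is the result of deleting $f_i$ from $\vec{f}$. The only element of $\Omega^0$ is the empty tuple. Our reference for forcing is \cite{kunen}.

\section{Definitions and conventions}\label{main}

\subsection{Set-theoretic background}\label{set_background}

For $f,g\in\Omega$ and $k<\omega$, write $f\leq_k g$ if $f(j)\leq g(j)$ for all $j\geq k$, and write $\leq$ for $\leq_0$. Let
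\[
I(f)=\{(j,m)\in\omega^2\mid m\leq f(j)\}.
\]
The pointwise minimum of a nonempty tuple $\vec{f}$ is denoted $\wedge\vec{f}$, so that $I(\wedge\vec{f})=\bigcap_i I(f_i)$.

\begin{definition}\label{centered}
Let $c:\Omega\times Z\to\omega$. A set $Y\subseteq Z$ is \emph{$c$-centered} if there are $i,k<\omega$ with the following property: for every finite $E\subseteq Y$ and every $f\in\Omega$, there is a $g\in\Omega$ such that
\[
f\leq_k g\qquad\text{and}\qquad c(g,z)=i\text{ for all }z\in E.
\]
\end{definition}

The principle joining the two halves of the proof is the following.
\begin{itemize}
\item[$(\star)$] \emph{Whenever $|Z|\leq 2^{\aleph_0}$ and $c:\Omega\times Z\to\omega$, the set $Z$ is a union of countably many $c$-centered sets.}
\end{itemize}

We will use weak compactness in the form of Keisler's extension property; see \cite[Theorems 4.5 and 7.8]{kanamori}.

\begin{fact}\label{keisler}
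Let $\kappa$ be weakly compact. Then $\kappa$ is inaccessible, and for any finitely many relations $R_1,\dots,R_m$ on $V_\kappa$ there is an elementary extension
\[
(V_\kappa,\in,R_1,\dots,R_m)\prec(X,\in,R_1^*,\dots,R_m^*)
\]
in which $X$ is a transitive set and $\kappa\in X$.
\end{fact}

\subsection{Homological background}\label{hom_background}

\begin{definition}
For $f\in\Omega$, let $A_f$ be the group of finitely supported functions $I(f)\to\bb{Z}$. The inverse system $\mathbf{A}$ over $(\Omega,\leq)$ consists of these groups and the restriction maps $A_g\to A_f$ for $f\leq g$.
\end{definition}

For $m<\omega$ let $C_m$ be the free abelian group on $\Omega^m$, and let $C_{-1}=0$. Note that the subscript is the length of the tuples. For $g\in\Omega$, the formulas
\[
\partial\vec{f}=\sum_{i<m}(-1)^i\vec{f}^{\,i}\qquad\text{and}\qquad g*\vec{f}=\langle g,f_0,\dots,f_{m-1}\rangle
\]
extend linearly to maps $C_m\to C_{m-1}$ and $C_m\to C_{m+1}$, respectively. As usual $\partial\partial=0$, and separating off the term in which $g$ is deleted gives the \emph{cone formula}
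\begin{equation}\label{cone}
\partial(g*y)=y-g*\partial y.
\end{equation}
For $x\in\omega^2$, let $C_m(x)$ be the subgroup of $C_m$ generated by the $m$-tuples from $\{f\in\Omega\mid x\in I(f)\}$. If $y\in C_m(x)$, then $\partial y\in C_{m-1}(x)$, and $g*y\in C_{m+1}(x)$ provided that $x\in I(g)$.

Now define a cochain complex $K$ by
\[
K^n=\prod_{\vec{f}\in\Omega^{n+1}}A_{\wedge\vec{f}}\,,\qquad
d\varphi(\vec{f})=\sum_{i\leq n+1}(-1)^i\varphi(\vec{f}^{\,i})\restriction I(\wedge\vec{f}),
\]
where $n<\omega$, $\varphi\in K^n$ and, in the second formula, $\vec{f}\in\Omega^{n+2}$. We will examine cochains one point of $\omega^2$ at a time. For $\varphi\in K^n$ and $x\in\omega^2$, let $\varphi_x:C_{n+1}(x)\to\bb{Z}$ be the homomorphism with $\varphi_x(\vec{f})=\varphi(\vec{f})(x)$. The definition of $d$ then reads
\begin{equation}\label{pointwise}
(d\varphi)_x=\varphi_x\circ\partial.
\end{equation}

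The next lemma is the standard \v{C}ech description of derived limits (cf.\ \cite{jensen} and \cite[\S 2.2]{blh}). We include a proof for completeness.

\begin{lemma}\label{cech}
$\Lim^n\mathbf{A}\cong H^n(K)$ for all $n<\omega$.
\end{lemma}

\begin{proof}
Let $\mathbf{Z}$ be the constant system over $\Omega$ with value $\bb{Z}$, and let $\mathbf{Z}_g$ be its subsystem with $\bb{Z}$ at the indices $f\leq g$ and $0$ elsewhere. The functor $\mathrm{Hom}(\mathbf{Z}_g,-)$ is evaluation at the index $g$, which is exact. Hence the systems $\mathbf{F}_n=\bigoplus_{\vec{f}\in\Omega^{n+1}}\mathbf{Z}_{\wedge\vec{f}}$ are projective. The term of $\mathbf{F}_n$ at an index $f$ is free on the $(n+1)$-tuples of functions $\geq f$. Thus $\partial$ defines a complex
\[
\cdots\to\mathbf{F}_1\to\mathbf{F}_0\to\mathbf{Z}\to 0,
\]
which is exact at each index $f$ by (\ref{cone}) with $g=f$. Since $\Lim=\mathrm{Hom}(\mathbf{Z},-)$, the group $\Lim^n\mathbf{A}=\mathrm{Ext}^n(\mathbf{Z},\mathbf{A})$ is the $n^{\text{th}}$ cohomology group of $\mathrm{Hom}(\mathbf{F}_\bullet,\mathbf{A})$ (see \cite[\S 2.7]{weibel}). This last complex is $K$.
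\end{proof}

\section{A monochromatic homotopy lemma}\label{homotopy_section}

The following lemma says that, under $(\star)$, one chain homotopy pushes all $n$-tuples into a single class of any given countable coloring. Outside finitely many columns of $\omega^2$, the homotopy respects the subgroups $C_m(x)$.

\begin{lemma}\label{homotopy_lemma}
Assume $(\star)$. Let $n<\omega$ and let $c:\Omega^n\to\omega$. Then there are $i,k<\omega$ and homomorphisms $H:C_m\to C_{m+1}$, for $-1\leq m\leq n$, such that
\begin{enumerate}
\item[(a)] $H[C_m(x)]\subseteq C_{m+1}(x)$ for all $m\leq n$ and all $x\in(\omega\setminus k)\times\omega$, and
\item[(b)] for every $\vec{f}\in\Omega^n$, the chain $\vec{f}-H\partial\vec{f}-\partial H\vec{f}$ is a linear combination of tuples on which $c$ takes the value $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $n$. For $n=0$ take $H=0$, $k=0$, and $i=c(\emptyset)$.

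Assume the lemma for $n$, and let $c:\Omega^{n+1}\to\omega$. View $\Omega^{n+1}$ as $\Omega\times\Omega^n$, and use $(\star)$ to cover $\Omega^n$ by $c$-centered sets $Y_\ell$ $(\ell<\omega)$. Color each element of $\Omega^n$ by the least $\ell$ for which it lies in $Y_\ell$. The inductive hypothesis, applied to this coloring, gives a color $\ell$, a number $k_0$, and maps $H$ on the groups $C_m$ with $m\leq n$. Let $i$ and $k_1$ witness that $Y_\ell$ is $c$-centered, and let $k=\max\{k_0,k_1\}$.

It remains to define $H$ on each $\vec{f}\in\Omega^{n+1}$. Let $y=\vec{f}-H\partial\vec{f}$. Since $\partial\partial=0$,
\[
\partial y=(\mathrm{id}-H\partial-\partial H)(\partial\vec{f}).
\]
By the inductive instance of (b), $\partial y$ is therefore a linear combination of the elements of some finite $E\subseteq Y_\ell$. Choose $g\in\Omega$ such that $f_0\leq_{k_1}g$ and $c(g*z)=i$ for all $z\in E$, and set
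\[
H\vec{f}=g*y.
\]
By the cone formula,
\[
\vec{f}-H\partial\vec{f}-\partial H\vec{f}=y-\partial(g*y)=g*\partial y.
\]
This is a linear combination of the tuples $g*z$ with $z\in E$, so (b) holds. For (a), let $x\in(\omega\setminus k)\times\omega$ and suppose that $\vec{f}\in C_{n+1}(x)$. Then $y\in C_{n+1}(x)$ by the inductive instance of (a). Also $x\in I(g)$, because $x\in I(f_0)$ and $f_0\leq_k g$. Hence $g*y\in C_{n+2}(x)$.
\end{proof}

\begin{example}
Write $g_{\vec{f}}$ for the function $g$ chosen for $\vec{f}$ in the proof. The map $\mathrm{id}-H\partial-\partial H$ sends a vertex $\langle f\rangle$ to $\langle g_f\rangle$. When $n=2$, it sends an edge $\langle f,f'\rangle$ to
\[
\langle g_{ff'},g_{f'}\rangle-\langle g_{ff'},g_f\rangle,
\]
a path from $g_f$ to $g_{f'}$ whose two edges both have color $i$.
\end{example}

\begin{theorem}\label{vanishing_theorem}
If $(\star)$ holds, then $\Lim^n\mathbf{A}=0$ for all $n>0$.
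\end{theorem}

\begin{proof}
Fix $n>0$ and $\varphi\in K^n$ with $d\varphi=0$. By Lemma \ref{cech}, it suffices to find a $\psi\in K^{n-1}$ with $d\psi=\varphi$. For $\vec{f}\in\Omega^{n+1}$, let $c(\vec{f})$ be the least $i$ such that the support of $\varphi(\vec{f})$ is contained in $i\times\omega$. Apply Lemma \ref{homotopy_lemma} to $c$, with $n+1$ in place of $n$, to obtain $i$, $k$, and $H$. Increasing $k$ preserves (a), so we may assume that $k\geq i$.

For each $x\in k\times\omega$ fix an $h_x\in\Omega$ with $x\in I(h_x)$. For $\vec{f}\in\Omega^n$ and $x\in I(\wedge\vec{f})$, let
\[
\psi(\vec{f})(x)=
\begin{cases}
\varphi_x(h_x*\vec{f}) & \text{if }x\in k\times\omega,\\
\varphi_x(H\vec{f}) & \text{otherwise.}
\end{cases}
\]
The second expression is defined by (a). Each point of the support of $\psi(\vec{f})$ lies either in the finite set $I(\wedge\vec{f})\cap(k\times\omega)$, or in the support of $\varphi(\vec{g})$ for one of the finitely many tuples $\vec{g}$ occurring in $H\vec{f}$. Thus $\psi(\vec{f})$ is finitely supported, and $\psi\in K^{n-1}$.

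Now let $\vec{f}\in\Omega^{n+1}$ and $x\in I(\wedge\vec{f})$. By (\ref{pointwise}), we know that $\varphi_x\circ\partial=0$ on $C_{n+2}(x)$, and we must show that $\varphi_x(\vec{f})=\psi_x(\partial\vec{f})$. If $x\in k\times\omega$, then the cone formula gives
\[
\varphi_x(\vec{f})-\psi_x(\partial\vec{f})=\varphi_x(\vec{f}-h_x*\partial\vec{f})=\varphi_x(\partial(h_x*\vec{f}))=0.
\]
Otherwise $H\vec{f}\in C_{n+2}(x)$, so $\varphi_x(\partial H\vec{f})=0$ and
\[
\varphi_x(\vec{f})-\psi_x(\partial\vec{f})=\varphi_x(\vec{f}-H\partial\vec{f}-\partial H\vec{f}).
\]
By (b), every tuple $\vec{g}$ occurring in the chain on the right has color $i$. As $x\notin i\times\omega$, each such tuple satisfies $\varphi(\vec{g})(x)=0$, and the right-hand side vanishes.
\end{proof}

\section{Hechler forcing and $\Lim^n\mathbf{A}$}\label{hechler_section}

A Hechler condition is a pair $(s,f)\in{^{<\omega}}\omega\times\Omega$, whose first coordinate is its \emph{stem}. We have $(t,g)\leq(s,f)$ if $t\supseteq s$, $f\leq g$, and $t(j)>f(j)$ for all $j\in\dom(t)\setminus\dom(s)$.

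Fix a weakly compact $\kappa$. We use the customary dense presentation of the iteration $\langle\bb{P}_\delta\mid\delta\leq\kappa\rangle$, in which stems are decided. Thus a condition in $\bb{P}_\delta$ is a finite function $p$ with $\dom(p)\subseteq\delta$ such that each $p(\alpha)$ is a pair $(s,\dot{f})$, where $s\in{^{<\omega}}\omega$ and $\dot{f}$ is a nice $\bb{P}_\alpha$-name for an element of $\Omega$. We have $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q\restriction\alpha\Vdash q(\alpha)\leq p(\alpha)$ for all $\alpha\in\dom(p)$. Let $\st(p)$ be the function sending each $\alpha\in\dom(p)$ to the stem of $p(\alpha)$. Write $\bb{P}$ for $\bb{P}_\kappa$ and $\dot{g}_\beta$ for the name of the $\beta^{\text{th}}$ Hechler real.

The following facts are standard. The poset $\bb{P}$ is ccc, and $\bb{P}_\delta\in V_\kappa$ for all $\delta<\kappa$, so $\bb{P}\subseteq V_\kappa$. In $V^{\bb{P}}$ we have $2^{\aleph_0}=\kappa$, and each element of $\Omega$ has a nice $\bb{P}_\delta$-name for some $\delta<\kappa$. We also need the usual amalgamation of conditions whose stems agree (cf.\ \cite[\S 4]{blh}).

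\begin{lemma}\label{amalgamation}
Let $\delta<\kappa$, let $Q\subseteq\bb{P}$ be finite, and let $r\in\bb{P}$ satisfy $\dom(r)\subseteq\delta$ and $r\leq p\restriction\delta$ for all $p\in Q$. If $\bigcup_{p\in Q}\st(p)$ is a function, then $Q\cup\{r\}$ has a lower bound in $\bb{P}$.
\end{lemma}

\begin{proof}
Let $q\restriction\delta=r$. For each $\alpha\geq\delta$ in the domain of some member of $Q$, the pairs $p(\alpha)$ with $p\in Q$ and $\alpha\in\dom(p)$ share a stem. Let $q(\alpha)$ consist of this stem and a nice $\bb{P}_\alpha$-name for the pointwise maximum of their second coordinates. The empty condition forces $q(\alpha)$ to extend each of these pairs, so $q$ is a lower bound.
\end{proof}

\begin{theorem}\label{hechler_theorem}
The principle $(\star)$ holds in $V^{\bb{P}}$.
\end{theorem}

\begin{proof}
Let $G$ be $\bb{P}$-generic over $V$. Since $2^{\aleph_0}=\kappa$ in $V[G]$, and subsets of $c$-centered sets are $c$-centered, it is enough to consider a coloring $c:\Omega\times\kappa\to\omega$ in $V[G]$. Let $\dot{c}$ be a name for $c$ which the empty condition forces to be such a coloring. In $V$, let
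\[
R=\{(p,\beta,\xi,i)\in\bb{P}\times\kappa\times\kappa\times\omega\mid p\Vdash\dot{c}(\dot{g}_\beta,\xi)=i\},
\]
and use Fact \ref{keisler} to fix an extension
\[
(V_\kappa,\in,\bb{P},\leq,R)\prec(X,\in,\bb{P}^*,\leq,R^*)
\]
with $X$ transitive and $\kappa\in X$. We use the same symbol for the two orderings, which agree on $\bb{P}$.

By elementarity, the members of $\bb{P}^*$ are finite functions on ordinals with stems in ${^{<\omega}}\omega$, the relation $R^*$ is preserved by strengthening its first coordinate, and Lemma \ref{amalgamation} holds for $\bb{P}^*$ and all ordinals $\delta\in X$. Moreover, $q\restriction\kappa\in\bb{P}$ for every $q\in\bb{P}^*$. Indeed, $q\restriction\kappa=q\restriction\delta$ for some $\delta<\kappa$, and the statement that every condition's restriction to $\delta$ lies in $\bb{P}_\delta$ passes from $V_\kappa$ to $X$.

\begin{claim}\label{deciding_claim}
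For each $\xi<\kappa$ there are $q_\xi\in\bb{P}^*$ and $i_\xi<\omega$ such that $q_\xi\restriction\kappa\in G$ and $(q_\xi,\kappa,\xi,i_\xi)\in R^*$.
\end{claim}

\begin{proof}
Let $p\in\bb{P}$. For any $\beta<\kappa$, some extension of $p$ decides $\dot{c}(\dot{g}_\beta,\xi)$. Hence $V_\kappa$ satisfies the following statement: for each ordinal $\beta\supseteq\dom(p)$, there are $q$ and $i$ with $(q,\beta,\xi,i)\in R$ and $q\restriction\beta\leq p$. Applying this statement in $X$ to $\beta=\kappa$, we see that
\[
\{q\restriction\kappa\mid(q,\kappa,\xi,i)\in R^*\text{ for some }i<\omega\}
\]
is dense in $\bb{P}$. This set belongs to $V$, so it meets $G$.
\end{proof}

Work in $V[G]$, and choose such $q_\xi$ and $i_\xi$ for all $\xi<\kappa$. The set
\[
D=\{\kappa\}\cup\bigcup_{\xi<\kappa}\dom(q_\xi)
\]
has size at most $\kappa=2^{\aleph_0}$, so there is an injection $\alpha\mapsto b_\alpha$ of $D$ into ${^\omega}2$. Let $\mathcal{S}$ be the set of functions $S:D\to{^{<\omega}}\omega$ such that, for some $m<\omega$, the value $S(\alpha)$ depends only on $b_\alpha\restriction m$. Then $\mathcal{S}$ is countable. Since finitely many distinct reals are distinguished by their first $m$ digits for some $m$, each $\st(q_\xi)$ extends to a member of $\mathcal{S}$. The countably many sets
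\[
Y_{S,i}=\{\xi<\kappa\mid\st(q_\xi)\subseteq S\text{ and }i_\xi=i\}\qquad(S\in\mathcal{S},\ i<\omega)
\]
therefore cover $\kappa$.

\begin{claim}\label{centered_claim}
Each $Y_{S,i}$ is $c$-centered, as witnessed by $i$ and the length $k$ of the stem $s=S(\kappa)$.
\end{claim}

\begin{proof}
Fix a finite $E\subseteq Y_{S,i}$ and an $f\in\Omega$. Let $\dot{f}$ be a nice $\bb{P}_\delta$-name for $f$, where $\delta<\kappa$, and for ordinals $\beta\geq\delta$ let
\[
p_\beta=\{\langle\beta,(s,\dot{f})\rangle\}.
\]
If $\delta\leq\beta<\kappa$, then $p_\beta$ is a condition in $\bb{P}$ forcing $\dot{f}\leq_k\dot{g}_\beta$. By elementarity, $p_\kappa\in\bb{P}^*$. Since $E$ is finite, the set
\[
W=\{q\in\bb{P}\mid\exists\beta\in[\delta,\kappa)\ (q\leq p_\beta\text{ and }(q,\beta,\xi,i)\in R\text{ for all }\xi\in E)\}
\]
belongs to $V$. It suffices to show that $W$ meets $G$, for if $\beta$ witnesses that some member of $G$ is in $W$, then $f\leq_k g_\beta$ and $c(g_\beta,\xi)=i$ for all $\xi\in E$.

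Take $r_0\in G$ extending $q_\xi\restriction\kappa$ for all $\xi\in E$. We show that $W$ is dense below $r_0$. Let $r\leq r_0$ be in $\bb{P}$, and let $Q=\{p_\kappa\}\cup\{q_\xi\mid\xi\in E\}$. Being a finite subset of $X$, the set $Q$ is an element of $X$. Every $p\in Q$ satisfies $\st(p)\subseteq S$ and $r\leq p\restriction\kappa$. Lemma \ref{amalgamation}, applied in $X$ at the ordinal $\kappa$, thus gives a lower bound for $Q\cup\{r\}$ in $\bb{P}^*$. This lower bound and the ordinal $\beta=\kappa$ witness in $X$ that
\[
\exists q\leq r\ \exists\beta\geq\delta\ \big(q\leq p_\beta\text{ and }(q,\beta,\xi,i)\in R^*\text{ for all }\xi\in E\big).
\]
The parameters $r$, $\delta$, $s$, $\dot{f}$, $i$, and $E$ of this statement all lie in $V_\kappa$. So it holds in $V_\kappa$, with $R$ in place of $R^*$; that is, $r$ has an extension in $W$.
\end{proof}

We have covered $\kappa$ by countably many $c$-centered sets, as required.
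\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{hechler_theorem}, $V^{\bb{P}}$ satisfies $(\star)$. By Theorem \ref{vanishing_theorem}, applied in $V^{\bb{P}}$, it satisfies $\Lim^n\mathbf{A}=0$ for all $n>0$.
\end{proof}

\section{Conclusion}\label{conclusion}

The argument gives somewhat more than was stated. The coloring in the proof of Theorem \ref{vanishing_theorem} records only a bound on the support of $\varphi(\vec{f})$, and none of its values. The same proof therefore applies when $\bb{Z}$ is replaced, in the definition of $\mathbf{A}$, by an abelian group of any cardinality.

It also yields the partition hypotheses of \cite{bbmt} for $\Omega$ under eventual domination. Given $c:\Omega^m\to\omega$, these ask for a map $F$ from the nonempty tuples of length at most $m$ into $\Omega$ with two properties. First, $F(\langle f\rangle)$ eventually dominates $f$, and $F(\tau)$ eventually dominates $F(\sigma)$ whenever $\sigma$ is a subsequence of $\tau$. Second, $c$ is constant on the tuples $\langle F(\sigma_1),\dots,F(\sigma_m)\rangle$ in which each $\sigma_j$ has length $j$ and is a subsequence of the next. There is nothing to prove for $m=0$. To pass from $m$ to $m+1$, apply $(\star)$ to $(g,z)\mapsto c(z^\frown\langle g\rangle)$, and use the inductive hypothesis to place all of the above $m$-tuples in one centered set. A tuple $\tau$ of length $m+1$ has only finitely many chains of subsequences, so Definition \ref{centered} supplies a value for $F(\tau)$.

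This observation also marks a limit of the method. By a theorem of Li \cite{li}, partition hypotheses pass downward in the Tukey order, so $(\star)$ implies $\PH_1(\mathfrak{b})$. The latter implies that $\mathfrak{b}>\omega_1$ and that $\square(\mathfrak{b})$ fails \cite[\S 8]{bbmt}, and hence that $\mathfrak{b}$ is weakly compact in $L$ (see \cite[\S 1]{li}). The principle $(\star)$ thus cannot replace the arguments of \cite{bhl} and \cite{ban}, which reach the same vanishing in a different model without large cardinals.

Finally, the countable cover in Theorem \ref{hechler_theorem} comes from the $\sigma$-centeredness of the iterands. Our proof consequently does not decide the following question from \cite{blh}.

\begin{question}
Do the higher derived limits of $\mathbf{A}$ all vanish after the usual ccc iteration for Martin's Axiom, if the length of the iteration is weakly compact?
\end{question}

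\end{document}
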